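\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\cir}{\operatorname{circ}}

\begin{document}

\title{The minimum number of cycles of a given length\\ in planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} We prove that, for an absolute constant $c>0$, every planar $n$-vertex triangulation $G$ has at least $c\min\{n2^{ck},n^2k\}$ cycles of length $k$ whenever $3\le k\le\max\{(n/4)^{\log_32},\cir(G)/\log^5n\}$, where $\cir(G)$ is the circumference of $G$. This improves a linear bound of Lo and Zamfirescu and is best possible apart from the value of $c$. The minimum number of $k$-cycles in an $n$-vertex triangulation is thus $n2^{\Theta(k)}$ up to logarithmic length, and $\Theta(n^2k)$ from there on until $k$ is of order $n^{\log_32}$, beyond which it can be zero. We also show that 5-connected triangulations have $n2^{\Omega(k)}$ cycles of every length $k\le n$.
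\end{minipage}
\end{center}

\section{Introduction}

Throughout, a \emph{triangulation} is a simple plane graph on at least four vertices whose faces are all triangles. Such a graph is 3-connected. We write $c_k(G)$ for the number of $k$-cycles of a graph $G$, and $\cir(G)$ for the length of a longest cycle. Logarithms are to base 2, and $\alpha:=\log_32\approx0.63$.

Hakimi and Schmeichel~\cite{HS79} showed that the minimum of $c_k(G)$ over all $n$-vertex triangulations is linear in $n$ for $k\in\{3,4,5\}$. They also proved that a triangulation $G$ has cycles of all lengths from 3 to $\cir(G)$. Moon and Moser~\cite{MM63} found infinitely many triangulations with circumference at most $9n^\alpha$, and by a theorem of Chen and Yu~\cite{CY02} the circumference is always $\Omega(n^\alpha)$. The following problem of Lo and Zamfirescu therefore concerns lengths up to the order $n^\alpha$.

\begin{problem}[{\cite[Problem~1]{LZ}}]\label{p1}
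Determine the asymptotic behaviour of the least number of $k$-cycles in an $n$-vertex triangulation for $k>5$.
\end{problem}

Lo and Zamfirescu proved that $c_k(G)=\Omega(n)$ for $3\le k\le3+\max\{{\rm rad}(G^*),\lceil(\frac{n-3}{2})^\alpha\rceil\}$, where ${\rm rad}(G^*)$ is the radius of the dual. To our knowledge this has remained the best general bound. They left the following question open.

\begin{problem}[{\cite[Section~4]{LZ}}]\label{p2}
Is there a length $k=k(n)$ such that all $n$-vertex triangulations have $\Omega(n^2)$ cycles of length $k$?
\end{problem}

More is known under higher connectivity. A 4-connected triangulation is hamiltonian by Whitney's theorem~\cite{Wh31}. It has $\Omega(n)$ cycles of each length~\cite{LZ}, and Liu, Wang, and Yu~\cite{LWY22} proved that it has $\Omega(n^2)$ hamiltonian cycles. In the 5-connected case, Alahmadi, Aldred, and Thomassen~\cite{AAT20} obtained $2^{\Omega(n)}$ hamiltonian cycles, which prompted a third question.

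\begin{problem}[{\cite[Section~2]{LZ}}]\label{p3}
Do $5$-connected triangulations have exponentially many $k$-cycles for an unbounded number of lengths $k$?
\end{problem}

For the opposite problem of maximising the number of cycles of a fixed length, see~\cite{HS79} and the recent work of Agrahari, Liu, and Wang~\cite{ALW}.

A \emph{near triangulation} is a 2-connected plane graph whose bounded faces are triangles. A non-empty vertex set is \emph{connected} if it induces a connected subgraph. An \emph{$xT$-path} starts at the vertex $x$ and has its last vertex, and no other, in the set $T$. For a cycle $Z$, a \emph{$Z$-path} is a path of length at least 2 that meets $Z$ exactly in its two ends. A \emph{$3$-fan} from $z$ to $T$ consists of three $zT$-paths that share only $z$. The \emph{apices} of an edge in a triangulation are the third vertices of its two faces. We write $c_k(e)$ for the number of $k$-cycles through the edge $e$.

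In Section~2 we prove that $c_k(G)\ge c\min\{n2^{ck},n^2k\}$ for all $k$ from 3 to $\max\{(n/4)^\alpha,\cir(G)/\log^5n\}$, and that only the constant $c$ can be improved. This solves Problem~\ref{p1} up to constants and answers Problem~\ref{p2} affirmatively. Section~3 treats 4-connected and 5-connected triangulations and gives a positive answer to Problem~\ref{p3}. Section~4 lists what remains open.

\section{Many short cycles}

The proof rests on a dichotomy. If some two edges lie on no short cycle, then a shortest cycle through them has exponentially many variants. Otherwise there is a short cycle that splits the graph evenly, and we count cycles by choosing a position on each side of it and the share of the length spent on each side. In this section $G$ is a triangulation on $n$ vertices.

Our first lemma adjusts lengths. Removing one face at a time is a familiar idea; compare~\cite{HS79} and~\cite[Lemma~2]{LZ}.

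\begin{lemma}\label{interval}
Let $W$ and $T$ be disjoint connected sets joined by an edge, and let $x\notin W\cup T$ have a neighbour in $W$. Then the lengths of the $xT$-paths in $G-W$ form an interval of integers. In particular, if a path of length at least $2$ lies on a cycle of length at most $k$ and on a cycle of length at least $k$, then it lies on a $k$-cycle.
\end{lemma}

\begin{proof}
Assume that an $xT$-path exists in $G-W$. Delete $W$, draw a new edge $e$ from $x$ to $T$ along a deleted path through $W$, and contract a spanning tree of $G[T]$, keeping loops and parallel edges. In the resulting plane multigraph, each face not incident with $e$ comes from a face of $G$ and has length at most 3. The same bound holds in the block $L$ containing $e$, because the boundary of a face of $L$ is part of the boundary of a single face of the multigraph inside it. The $xT$-paths correspond to the cycles of $L$ through $e$, the length increasing by one.

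Let $\phi_0,\phi_1$ be the faces of $L$ at $e$. The cycles through $e$ are the boundaries of those sets $\Delta$ of faces for which $\phi_1\in\Delta$, $\phi_0\notin\Delta$, and both $\Delta$ and its complement are connected in the dual $L^*$. Suppose $|\Delta|>1$. If $L^*[\Delta]$ has no cut vertex, put $J:=L^*[\Delta]$ and $\psi:=\phi_1$. Otherwise choose an end-block $J$ of $L^*[\Delta]$, with cut vertex $\psi$, such that $\phi_1\notin J-\psi$. Since $L^*$ has no cut vertex, some $\phi\in J-\psi$ has a neighbour outside $\Delta$. Then $\Delta\setminus\{\phi\}$ is again a set of the above kind. The face $\phi$ has at most three edges, and some but not all of them are on the boundary of $\Delta$. So the length of the boundary changes by at most one. Such steps link every cycle through $e$ to the boundary of $\phi_1$, which proves the first statement.

For the second, let $W$ be the interior of the path, and let $x$ and the only element of $T$ be its ends.
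\end{proof}

Let $W$ be a connected set, and let $x,y$ lie in the same component of $G-W$ and both have a neighbour in $W$. The \emph{chain} $H(W;x,y)$ is the union of all $xy$-paths in $G-W$. If $P$ is one of these paths, then every path in $G-W$ that meets $P$ exactly in its two ends belongs to the chain.

For $x\neq y$ the chain is a union of blocks $B_1,\dots,B_s$ of $G-W$, where $B_i$ contains $x_{i-1}$ and $x_i$, and $x=x_0,x_1,\dots,x_s=y$ are distinct. We regard $W$ as lying in the unbounded face of $G-W$, so all other faces of $G-W$ are faces of $G$. Hence each $B_i$ is an edge, or a near triangulation with $x_{i-1}$ and $x_i$ on its outer cycle. By the \emph{faces of the chain} we mean the bounded faces of these blocks.

Like Lo and Zamfirescu, we use the following form of the Chen--Yu theorem. It is due to Sheppardson and Yu~\cite[Lemma~2.3]{SY02}, who prove it for the larger class of circuit graphs. \emph{In a near triangulation on $m$ vertices, any two distinct vertices of the outer cycle are joined by a path of length at least $(\frac{m-1}{2})^\alpha$.}

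\begin{lemma}\label{chain}
Let $H=H(W;x,y)$ be a chain on $m$ vertices with $x\ne y$.
\begin{enumerate}[label=(\roman*)]
\item $H$ has an $xy$-path of length at least $(\frac{m-1}{2})^\alpha$.
\item If $m\ge25k$ and all $xy$-paths in $H$ have length less than $k$, then there are at least $2^{(m/k)^\alpha/20}$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the quoted result in each block. It suffices to note that $\sum_i(|V(B_i)|-1)=m-1$ and that $t\mapsto t^\alpha$ is subadditive.

(ii) We first show that for every set $F$ of faces of $H$, some $xy$-path in $H$ has at least $(|F|/6)^\alpha$ edges on faces from $F$. This is close to the weighted form in which Chen and Yu prove their theorem. We derive it from (i) by the stacking construction of~\cite{MM63}.

Insert a vertex of degree 3 into each face from $F$, then into each new face, and so on for $d$ rounds. This adds at least $3^{d-1}|F|$ vertices to the chain, so (i) gives an $xy$-path of length at least $2^d(|F|/6)^\alpha$. Undo the rounds one by one, each time replacing the two path edges at a deleted vertex by the edge joining their other ends. We end with an $xy$-path in $H$. Each of its edges on a face from $F$ stands for at most $2^d$ edges of the original path, and every other edge stands for one. If there are $a$ edges of the first kind, then $2^d(|F|/6)^\alpha\le2^da+m$. Letting $d\to\infty$ proves the assertion.

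The chain has fewer than $k$ blocks, and $B_i$ has at least $|V(B_i)|-2$ bounded faces. So $H$ has $N\ge m-k$ faces. Put $M:=\lfloor N/(4k)\rfloor\ge m/(5k)$ and $j:=\lceil\frac12(M/6)^\alpha\rceil\ge(m/k)^\alpha/20$, and let $F$ be a uniformly random set of $M$ faces. A path has at most two edges on any face, so some $xy$-path always shares an edge with $j$ faces from $F$. A fixed $xy$-path shares an edge with at most $2k$ faces, so it has this property with probability at most $\binom Mj(2k/N)^j\le2^{-j}$. Hence there are at least $2^j$ paths.
\end{proof}

The next two lemmas turn many cycles of length at most $k$ into many cycles of length exactly $k$.

\begin{lemma}\label{split}
Let $3\le k\le(n/4)^\alpha$. For every edge $e$, at most $(k^2c_k(e))^2$ cycles of length at most $k$ contain $e$. In particular, $c_k(e)\ge1$.
\end{lemma}

\begin{proof}
Let $Z$ be a cycle of length at most $k$, and let $P,Q$ be disjoint subpaths of $Z$ that cover $V(Z)$. We claim that
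\begin{equation}\label{half}
E(Z)\setminus E(P)\quad\text{or}\quad E(Z)\setminus E(Q)\quad\text{is contained in a $k$-cycle.}
\end{equation}
Let $H_P$ be the chain between the ends of $P$ in $G-V(Q)$, and define $H_Q$ symmetrically. Each vertex off $Z$ has a 3-fan to $V(Z)$, and two ends of the fan lie both on $P$ or both on $Q$. So $H_P$ and $H_Q$ cover $V(G)$, and we may assume that $H_P$ has at least $n/2$ vertices. By Lemma~\ref{chain}(i), the path formed by $E(Z)\setminus E(P)$ lies on a cycle of length at least $(\frac{n-2}4)^\alpha+2\ge k$. It also lies on $Z$, so Lemma~\ref{interval} gives \eqref{half}.

Now let $Z$ contain $e$. Choosing $P$ and $Q$ so that $e$ joins them, we see that $e$ lies on a $k$-cycle. Orient $Z$, and let $A$ be the longest path along $Z$ that starts with $e$ and lies on a $k$-cycle. If $A$ misses only one edge of $Z$, then $A$ determines $Z$. Otherwise extend $A$ by the next edge to a path $A'$. Let $P$ be the interior of $A'$, and let $Q$ be the path on the other vertices of $Z$. Then $E(Z)\setminus E(Q)=E(A')$ lies on no $k$-cycle, so $E(Z)\setminus E(P)$ does. The latter set forms a path through $e$ whose union with $A$ is $Z$.

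Thus $Z$ is determined by two paths, each of which lies on a $k$-cycle through $e$. There are at most $k^2c_k(e)$ such paths.
\end{proof}

\begin{lemma}\label{ear}
Let $3\le\ell\le k$ and $\ell k\le\cir(G)$. Then every cycle $Z$ of length at most $\ell$ has a $Z$-path of length at least $k$, and there are at most $(k^2c_k(G))^2$ cycles of length at most $\ell$.
\end{lemma}

\begin{proof}
Let $C$ be a longest cycle. If $C$ meets $Z$ in at least two vertices, then these cut $C$ into at most $\ell$ paths, and one of them has length at least $k$. Otherwise join $C$ to $Z$ by two disjoint, possibly trivial, paths and use the longer arc of $C$ between them.

The ends of the long $Z$-path divide $Z$ into two arcs. By Lemma~\ref{interval}, each arc of length at least 2 lies on a $k$-cycle. If one arc is an edge, the other determines $Z$. So $Z$ is determined by two of the at most $k^2c_k(G)$ paths that lie on $k$-cycles.
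\end{proof}

For edges $e,f$, let $\lambda(e,f)$ be the length of a shortest cycle containing both. Two cycles with a common edge form a 2-connected graph, so
\begin{equation}\label{triangle}
\lambda(f,g)\le\lambda(e,f)+\lambda(e,g).
\end{equation}

\begin{lemma}\label{far}
Let $n\ge5$ and $D\ge4$, and let $e$ be an edge with $\lambda(e,f)\ge D$ for some edge $f$. Then at least $2^{(D-2)/8}$ cycles of length at most $2D$ contain $e$.
\end{lemma}

\begin{proof}
If $abc$ is a face, then $\lambda(e,ac)\le\lambda(e,ab)+1$. This is clear if $e=ab$. Otherwise take a shortest cycle through $e$ and $ab$. If it avoids $c$, insert $c$ between $a$ and $b$. If not, then $ac$ is an edge or a chord of it. Since $\lambda(e,e)=3$, we may therefore choose $f$ with $\lambda(e,f)=D$.

Let $Z$ be a $D$-cycle through $e$ and $f$. Deleting $e$ and $f$ leaves paths $P=p_0\dots p_r$ and $Q=q_0\dots q_s$, where $e=p_0q_0$ and $f=p_rq_s$. By minimality, $P$ and $Q$ are induced. For the same reason, the neighbours of a vertex off $Z$ on either path lie among three consecutive vertices. Moreover,
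\begin{equation}\label{cross}
\text{if $p_iq_j$ and $p_{i'}q_{j'}$ are edges with $i<i'$ and $j'<j$, then $i'-i=j-j'=1$,}
\end{equation}
because $p_0\dots p_iq_j\dots q_sp_r\dots p_{i'}q_{j'}\dots q_0p_0$ is a cycle through $e$ and $f$ of length $D+2-(i'-i)-(j-j')$.

Call an edge of $P\cup Q$ \emph{closed} if both its apices lie on $Z$. The apices of a closed edge lie on the other path, and by \eqref{cross} they are the ends of an edge of that path, its \emph{partner}. Again by \eqref{cross}, at most two vertices of one path are adjacent to both ends of a given edge of the other. So distinct closed edges have distinct partners. Furthermore, if a closed edge had a closed partner, each would be the partner of the other. Their four ends would then span four faces, forcing $G=K_4$.

Hence at least $(D-2)/2$ edges of $P\cup Q$ are not closed. For each of them choose an apex off $Z$. No vertex is chosen more than four times, so we find at least $(D-2)/8$ distinct edges with distinct apices off $Z$. Any subset of these apices can be inserted into $Z$.
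\end{proof}

\begin{theorem}\label{main}
There is a constant $c>0$ such that, for every $n$-vertex triangulation $G$ and every integer $k$ with $3\le k\le\max\{(n/4)^{\log_32},\cir(G)/\log^5n\}$,
$$c_k(G)\ge c\min\{n2^{ck},\,n^2k\}.$$
\end{theorem}

\begin{proof}
We have $c_k(G)\ge1$ by~\cite{HS79} and Lemma~\ref{split}. Choosing $c$ small, we may thus assume that $n$ is large, and then $k\le n/\log^5n$. We may also assume that $c_k(G)\le n^3$. If $k<400$, then Lemma~\ref{split} gives $c_k(G)\ge(3n-6)/k$, which suffices. So let $k\ge400$, and put
$$D:=\min\{\lfloor k/100\rfloor,\lceil100\log n\rceil\}.$$
If $k>(n/4)^\alpha$, then $D=\lceil100\log n\rceil$ and $2Dk\le\cir(G)$, so Lemma~\ref{ear} applies with $\ell=2D$.

\medskip\noindent\emph{Case 1: for every edge $e$ there is an edge $f$ with $\lambda(e,f)\ge D$.}
Suppose $k\le(n/4)^\alpha$. Lemmas~\ref{split} and~\ref{far} give $c_k(e)\ge2^{(D-2)/16}/k^2$ for every edge $e$. Hence $c_k(G)\ge n2^{(D-2)/16}/k^3$. This exceeds $n^3$ if $D=\lceil100\log n\rceil$, and it is $\Omega(n2^{k/2000})$ if $D=\lfloor k/100\rfloor$.

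If $k>(n/4)^\alpha$, then Lemmas~\ref{ear} and~\ref{far} give $c_k(G)\ge2^{(D-2)/16}/k^2>n^3$.

\medskip\noindent\emph{Case 2: some edge $e$ satisfies $\lambda(e,f)<D$ for all edges $f$.}
We show that $c_k(G)=\Omega(n^2k)$. By \eqref{triangle}, any two edges lie on a cycle of length less than $2D$. In particular, $G$ has a spanning tree of radius less than $D$.

Lipton and Tarjan~\cite[Lemma~2 and its proof]{LT79} showed the following. If a triangulation with non-negative vertex weights has a spanning tree of radius $r$, then it has a cycle of length at most $2r+1$ with at most two thirds of the weight strictly on either side. At least $n/4$ vertices of $G$ have degree at most 6, and we give weight 1 to these and 0 to the rest. We obtain a cycle $S$ of length less than $2D$ with at least $n/12-2D$ such vertices strictly on each side. Vertices off $S$, and $S$-paths, are called \emph{inner} or \emph{outer} according to their side. We are free to exchange the two sides.

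Each component of $G-V(S)$ has at least three neighbours on $S$. By Euler's formula for bipartite graphs, there are fewer than $4D$ components, and fewer than $4D$ vertices off $S$ have three or more neighbours on $S$. Call a vertex off $S$ \emph{eligible} if it has degree at most 6, has at most two neighbours on $S$, and lies in a component of $G-V(S)$ with at least $n/(200D)$ vertices. Each side contains at least $n/12-n/50-6D\ge n/20$ eligible vertices.

\medskip\noindent\emph{A path for each eligible vertex.}
Let $u$ be eligible, and let $K$ be its component in $G-V(S)$. Take a shortest $S$-path $x\dots puq\dots y$ through $u$. Its length is at most $2D-2$, as we see from a short cycle through an edge at $u$ and an edge of $S$. Its halves $x\dots u$ and $u\dots y$ are induced, so it contains no neighbour of $u$ other than $p$ and $q$. No other neighbour of $u$ lies on $S$ either. Otherwise minimality would force $p=x$ and $q=y$, and $u$ would have three neighbours on $S$.

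The cycle around $u$ contains a path $pw_1\dots w_rq$ with $1\le r\le4$. Thus
$$R:=x\dots p\,u\,w_1\dots w_r\,q\dots y$$
is an $S$-path of length at most $3D$. Put $w:=w_1$, and let $X:=x\dots u$ and $Y:=w\dots y$ be the two parts of $R-uw$. Near $u$, the path $R$ is a zigzag-path as used in~\cite{BSV18,LZ}. Here its purpose is to mark the position of $u$. The two \emph{pointers} of $u$ are $X+uw$, read from $x$, and $Y+wu$, read from $y$. We need two facts.
\begin{enumerate}[label=(\alph*)]
\item A given path begins with a pointer of at most six eligible vertices.

Indeed, suppose it begins with a pointer of $u$. Let $z$ be its first vertex that is adjacent to an earlier vertex other than its predecessor. For the first pointer, $z=w$. For the second, $z\in\{w_r,\dots,w_1,u\}$. So $u$ is $z$, the predecessor of $z$, or one of the next four vertices.

\item Every $z\in V(K)\setminus V(R)$ has a 3-fan to $V(R)\cup V(S)$ with an end in $K$.

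Indeed, there is a $zV(R)$-path within $K$. As $G$ is 3-connected, the augmenting-path form of Menger's theorem~\cite{Pe68} gives a 3-fan that retains the end of this path. All vertices of the fan except its ends lie in $K$.
\end{enumerate}

\begin{claim}\label{c1}
We may assume that at most $n^{11}$ inner $S$-paths lie on cycles of length at most $k$.
\end{claim}

If $k\le(n/4)^\alpha$, then by Lemma~\ref{split} there are at most $3n\cdot k^4n^6\le n^{10}$ cycles of length at most $k$, and each contains at most $k$ $S$-paths.

Otherwise Lemma~\ref{ear} gives an $S$-path $A$ of length at least $k$, which we may assume to be outer. Any inner $S$-path forms a cycle with $A$ and two disjoint, possibly trivial, subpaths of $S$. If it also lies on a cycle of length at most $k$, then it lies on a $k$-cycle by Lemma~\ref{interval}. So there are at most $k^2c_k(G)\le n^5$ such paths. This proves Claim~\ref{c1}.

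\begin{claim}\label{c2}
Let $u$ be an inner eligible vertex, and let $B$ be an outer $S$-path of length at most $k/2$. Then there is a $k$-cycle $C(u,B)$ whose only outer $S$-path is $B$ and which, from one end of $B$, first runs along $S$ (possibly for no edges) and then leaves $S$ along a pointer of $u$.
\end{claim}

Let $K,R,X,Y,w,x,y$ belong to $u$ as above. Name the ends $x',y'$ of $B$ so that $S$ contains disjoint, possibly trivial, paths from $x$ to $x'$ and from $y$ to $y'$. Extend $X$ by the first of these to a path $P$, and $Y$ by the second to a path $Q$. Then $P$, $Q$, $B$ and the edge $uw$ form a cycle $Z$ of length at most $k/2+5D\le k$.

Let $G'$ be the triangulation consisting of $S$, everything on its inner side, and a new vertex $\omega$ adjacent to all of $S$. In $G'$ consider the chains
$$H_P:=H(V(Q)\cup\{\omega\};u,x')\qquad\text{and}\qquad H_Q:=H(V(P)\cup\{\omega\};w,y').$$
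They cover $V(K)$. To see this, let $z\in V(K)\setminus V(R)$, and take a fan as in (b), with an end $t$ in $K$. If all three ends lie on $P\cup Q$, then two lie on the same one of these paths. Otherwise some end lies on one of the two arcs of $S$ between $P$ and $Q$, and we continue along this arc to whichever of $P$ and $Q$ contains $t$. In both cases $z$ lies in $H_P$ or $H_Q$.

So one of the chains has $m\ge n/(400D)$ vertices. We treat $H_Q$; the argument for $H_P$ is the same, with the other pointer. Replacing $Q$ in $Z$ by any $wy'$-path of $H_Q$ gives a cycle of the form described in the claim. By Lemma~\ref{interval}, applied in $G'$, it suffices to show that one of these cycles has length at least $k$.

Suppose not. Since $m/k=\Omega(\log^4n)$, Lemma~\ref{chain}(ii) shows that there are $2^{\Omega(\log^{4\alpha}n)}$ such cycles. In each of them, the $x'y'$-path other than $B$ is cut by $V(S)$ into fewer than $2D$ pieces. Each piece is an edge or one of the paths counted in Claim~\ref{c1}. So there are at most $n^{24D}=2^{O(\log^2n)}$ such cycles. This is a contradiction, because $4\alpha>2$. Claim~\ref{c2} is proved.

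As $C(u,B)$ determines $B$, it follows that
\begin{equation}\label{fewouter}
\text{at most $c_k(G)\le n^3$ outer $S$-paths have length at most $k/2$.}
\end{equation}

\begin{claim}\label{c3}
At least $nk/960$ outer $S$-paths have length at most $k/2$.
\end{claim}

Let $u$ now be an outer eligible vertex, with $K,R,X,Y,w,x,y$ as above. Put $S_x:=V(S)\setminus\{x\}$ and $S_y:=V(S)\setminus\{y\}$. Every vertex $z$ of $K$ lies on a $wS_x$-path avoiding $X$ or on a $uS_y$-path avoiding $Y$. This is clear for $z$ on $R$. Otherwise take a fan as in (b), with an end $t$ in $K$, say on $Y$.
\begin{itemize}
\item If a second end is on $Y$, reroute $Y$ through $z$.
\item If some end is in $V(S)\setminus\{x,y\}$, follow $Y$ from $w$ to $t$ and then the fan through $z$ to that end.
\item In the remaining case two ends are on $X$, and we reroute $X$ through $z$.
\end{itemize}
The case of $t$ on $X$ is symmetric.

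Assume that at least half of the vertices of $K$ lie on $wS_x$-paths avoiding $X$; the other alternative is handled in the same way. Then for some $y'\in S_x$ the chain $H(V(X)\cup(V(S)\setminus\{y'\});w,y')$ has $m\ge n/(800D^2)$ vertices, so $m/k=\Omega(\log^3n)$. Suppose all its $wy'$-paths have length less than $k/3$. By Lemma~\ref{chain}(ii) there are more than $n^3$ of them, as $3\alpha>1$. Preceded by the pointer $X+uw$, they give distinct outer $S$-paths of length at most $k/3+3D\le k/2$. This contradicts \eqref{fewouter}.

So $G-V(X)$ has a $wS_x$-path of length at least $k/3$. It also has one of length at most $3D$, namely $Y$. By Lemma~\ref{interval} with $W=V(X)$ and $T=S_x$, it has one of every length from $3D$ to $\lceil k/3\rceil$. Hence at least $k/4$ outer $S$-paths of length at most $k/2$ begin with a pointer of $u$. An $S$-path can be read from either end, so by (a) it arises in this way for at most twelve vertices $u$. We obtain at least $\frac1{12}\cdot\frac n{20}\cdot\frac k4$ paths, which proves Claim~\ref{c3}.

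\medskip
Finally, the cycle $C(u,B)$ determines $B$. By (a), applied at the two ends of $B$, it leaves at most twelve possibilities for $u$. Therefore
$$c_k(G)\ge\frac1{12}\cdot\frac n{20}\cdot\frac{nk}{960}.\qedhere$$
\end{proof}

Both terms in the minimum are necessary. The cube of a path is a hamiltonian triangulation of maximum degree at most 6, so it has at most $n5^k$ cycles of length $k$. Next consider the \emph{double wheel}, obtained by joining two non-adjacent hubs to all vertices of an $(n-2)$-cycle, the rim. Let $5\le k\le n$. At most $2n$ of its $k$-cycles miss a hub. Every other $k$-cycle consists of the hubs and two disjoint rim paths with $k-2$ vertices in total. Counting the sizes, positions, and orientations of these paths gives
\begin{equation}\label{wheel}
2(n-2)(k-4)(n-k+1)
\end{equation}
such cycles. Thus the double wheel has at most $2n^2k$ cycles of length $k$.

\begin{corollary}\label{cor}
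Let $\mu(n,k)$ be the least number of $k$-cycles in an $n$-vertex triangulation. There are constants $c',C>0$ such that for $3\le k\le(n/4)^{\log_32}$,
\begin{align*}
c'n2^{c'k}&\le\mu(n,k)\le n5^k&&\text{if } k\le C\log n,\\
c'n^2k&\le\mu(n,k)\le2n^2k&&\text{if } k\ge C\log n.
\end{align*}
\end{corollary}

\begin{proof}
Take $c\le1$ as in Theorem~\ref{main}, and put $C:=2/c$ and $c':=c/2$. If $k\ge C\log n$, then $n2^{ck}\ge n^3\ge n^2k$. If $k\le C\log n$, then $n2^{c'k}\le n^2$. The upper bounds come from the two examples above.
\end{proof}

By~\cite{MM63}, the range of $k$ in Corollary~\ref{cor} cannot be extended by more than a constant factor. The corollary answers Problem~\ref{p2}: a length of order $\log n$ works, and no length of smaller order does. At the top of the range, every triangulation has $\Omega(n^{2+\log_32})$ cycles of one and the same length.

\section{Many long cycles}

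For hamiltonian triangulations, Theorem~\ref{main} reaches nearly linear lengths. Since double wheels on at least six vertices are 4-connected, Whitney's theorem yields the following.

\begin{corollary}\label{cor4}
For $C\log n\le k\le n/\log^5n$, the least number of $k$-cycles in a hamiltonian $n$-vertex triangulation is $\Theta(n^2k)$. The same holds for $4$-connected triangulations.
\end{corollary}

It is stated in~\cite[Section~3]{LZ} that the double wheel has $\Theta(n^2)$ cycles of each length $k\ge4$, so that no superquadratic bound would be possible. By \eqref{wheel}, that count is correct only when $k$ or $n-k$ is bounded.

In the 5-connected case the term $n^2k$ disappears, and all lengths can be covered. We use the theorem of~\cite{AAT20}: there is a $\gamma>0$ such that every 5-connected $n$-vertex triangulation has at least $2^{\gamma n}$ hamiltonian cycles.

\begin{theorem}\label{five}
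There is a constant $c''>0$ such that every $5$-connected $n$-vertex triangulation $G$ has at least $c''n2^{c''k}$ cycles of length $k$ for every $k\in\{3,\dots,n\}$.
\end{theorem}

\begin{proof}
The $n-2$ faces inside a hamiltonian cycle induce a tree in $G^*$. A closed walk around this tree lists all its nodes in a sequence of $2(n-3)$ entries. Cut the sequence into $s:=\lceil2(n-3)/(k-2)\rceil\le7n/k$ segments of at most $k-2$ entries each. Every segment lies in a subtree with exactly $k-2$ nodes, and such a subtree is the set of faces inside a $k$-cycle. These $s$ cycles determine the inside of the hamiltonian cycle, and hence the cycle itself. So $2^{\gamma n}\le c_k(G)^s$, and $c_k(G)\ge2^{\gamma k/7}$.

If $k\ge(14/\gamma)\log n$, this is at least $n2^{\gamma k/14}$. Otherwise $n2^{\gamma k/14}\le n^2$, and Theorem~\ref{main} gives the required bound for large $n$. Bounded $n$ is covered by choosing $c''$ small.
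\end{proof}

In particular, for each $\varepsilon>0$ there are $2^{\Omega(n)}$ cycles of every length between $\varepsilon n$ and $n$, which settles Problem~\ref{p3}. The 5-connected triangulations of bounded degree show that Theorem~\ref{five} is best possible apart from the constant.

\section{Notes}

\noindent\textbf{1.} We expect the bound of Theorem~\ref{main} to hold for all $k\le\varepsilon\cir(G)$, with an absolute $\varepsilon>0$. Our proof falls short of this by the factor $\log^5n$. It cannot hold for all $k\le\cir(G)$, as there are arbitrarily large triangulations with exactly four hamiltonian cycles~\cite{HST79}. Since $\cir(G)\ge{\rm rad}(G^*)+3$ by~\cite{LZ}, our range contains that of the linear bound in~\cite{LZ} up to a constant factor in one term and a factor $\log^5n$ in the other. For the lengths in between we do not improve that bound.

\smallskip

\noindent\textbf{2.} In view of \eqref{wheel}, it is natural to ask whether every 4-connected triangulation has $\Omega(nk(n-k+1))$ cycles of length $k$ for all $k\in[C\log n,n]$. This is true for $k\le n/\log^5n$ by Corollary~\ref{cor4}, and for $k=n$ by~\cite{LWY22}.

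\smallskip

\noindent\textbf{3.} We have not optimised the constants. Is $\mu(n,k)=(2+o(1))n^2k$ when $k/\log n\to\infty$ and $k=o(n^{\log_32})$? The double wheel would then be asymptotically extremal. The exponential growth rate of $\mu(n,k)/n$ for $k=o(\log n)$ is also undetermined.

\begin{thebibliography}{99}

\bibitem{ALW}
G. Agrahari, X. Liu, and Z. Wang.
Counting $k$-cycles in 5-connected planar triangulations.
arXiv:2507.18090.

\bibitem{AAT20}
A. Alahmadi, R. E. L. Aldred, and C. Thomassen.
Cycles in 5-connected triangulations.
\emph{J. Combin. Theory, Ser. B} \textbf{140} (2020) 27--44.

\bibitem{BSV18}
G. Brinkmann, J. Souffriau, and N. Van Cleemput.
On the number of hamiltonian cycles in triangulations with few separating triangles.
\emph{J. Graph Theory} \textbf{87} (2018) 164--175.

\bibitem{CY02}
G. Chen and X. Yu.
Long cycles in 3-connected graphs.
\emph{J. Combin. Theory, Ser. B} \textbf{86} (2002) 80--99.

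\bibitem{HS79}
S. L. Hakimi and E. F. Schmeichel.
On the number of cycles of length $k$ in a maximal planar graph.
\emph{J. Graph Theory} \textbf{3} (1979) 69--86.

\bibitem{HST79}
S. L. Hakimi, E. F. Schmeichel, and C. Thomassen.
On the number of hamiltonian cycles in a maximal planar graph.
\emph{J. Graph Theory} \textbf{3} (1979) 365--370.

\bibitem{LT79}
R. J. Lipton and R. E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J. Appl. Math.} \textbf{36} (1979) 177--189.

\bibitem{LWY22}
X. Liu, Z. Wang, and X. Yu.
Counting Hamiltonian cycles in planar triangulations.
\emph{J. Combin. Theory, Ser. B} \textbf{155} (2022) 256--277.

\bibitem{LZ}
O.-H. S. Lo and C. T. Zamfirescu.
Counting cycles in planar triangulations.
arXiv:2210.01190. References are to the version of October 2022.

\bibitem{MM63}
J. W. Moon and L. Moser.
Simple paths on polyhedra.
\emph{Pacific J. Math.} \textbf{13} (1963) 629--631.

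\bibitem{Pe68}
H. Perfect.
Applications of Menger's graph theorem.
\emph{J. Math. Anal. Appl.} \textbf{22} (1968) 96--111.

\bibitem{SY02}
L. Sheppardson and X. Yu.
Long cycles in 3-connected graphs in orientable surfaces.
\emph{J. Graph Theory} \textbf{41} (2002) 69--84.

\bibitem{Wh31}
H. Whitney.
A theorem on graphs.
\emph{Ann. Math.} \textbf{32} (1931) 378--390.

\end{thebibliography}
\end{document}
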